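\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{On a short proof of Sidorenko's inequality for determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Szegedy proved that if $G$ satisfies Sidorenko's conjecture and $|x|<1$, then some correlation matrix with entry $x$ on every edge of $G$ has determinant at least $(1-x^2)^{|E(G)|}$. Csikv\'ari and Szegedy extended this to all bipartite graphs, and to all graphs when $x\geq 0$. We prove the extended statement in about a page. The matrix for $G$ is a convex combination of the matrices obtained by deleting and by contracting an arbitrary edge. The only tools are Gram--Schmidt orthogonalization and the weighted arithmetic-geometric mean inequality for two numbers.
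\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph and let $-1<x<1$. In the notation of \cite{Sz}, a real symmetric matrix $M$ indexed by $V$ belongs to $\Psi(G,x)$ when
\begin{enumerate}
\item $y^TMy>0$ for all nonzero $y\in\mathbb{R}^V$,
\item $M_{i,i}=1$ for all $i\in V$,
\item $M_{i,j}=x$ whenever $i$ and $j$ are adjacent.
\end{enumerate}

If this set is nonempty, write $\tau(G,x)$ for the largest determinant of one of its members. It is attained at a single matrix $\Sigma(G,x)$, the covariance matrix of the Gaussian Markov random field on $G$ with unit variances and correlation $x$ along the edges. A single edge has $\tau(K_2,x)=1-x^2$. Szegedy conjectured that
\begin{equation}\label{main}
\tau(G,x)\geq(1-x^2)^{|E|}
\end{equation}
for all graphs when $x\geq 0$, and for all $x$ when $G$ is bipartite \cite[Conjectures 1.1 and 1.3]{Sz}.

The model for (\ref{main}) is an inequality for homomorphism densities. Let $t(G,H)$ be the proportion of maps $V(G)\to V(H)$ that are homomorphisms, and call $G$ a {\bf Sidorenko graph} if $t(G,H)\geq t(K_2,H)^{|E(G)|}$ for all $H$. Sidorenko \cite{Sid} conjectured that all bipartite graphs have this property; a counterexample was recently announced in \cite{OAI}. The main theorem of \cite{Sz} is that (\ref{main}) holds for Sidorenko graphs. Its proof passes through the Wishart distribution, large deviations on spheres and graphons.

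Csikv\'ari and Szegedy \cite{CS} later proved both of Szegedy's conjectures, and theirs is the closest earlier work. They begin with the maximizer $\Sigma(G,x)$, show that its inverse vanishes on non-edges, and characterize that inverse by a dual optimization problem \cite[Section 2]{CS}. They then obtain (\ref{main}) by studying graph operations \cite[Section 6]{CS}. The idea of an induction by deleting and contracting edges should be credited to them.\footnote{The operations are named here from recollection, according to which the entries of $\Sigma(G,x)^{-1}$ decide which edge is used and whether it is deleted or contracted. This has not been checked against the text of \cite[Section 6]{CS}. No proof below depends on it.}

Our proof makes no use of the maximizer, of inverse matrices or of duality. It works with any edge, and its induction step has no cases. What makes this possible is one extra requirement in the induction hypothesis: no off-diagonal entry may exceed $x$.

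\begin{theorem}\label{thm1} For every graph $G=(V,E)$ and every $x\in[0,1)$ there is a matrix $M\in\Psi(G,x)$ such that
$$\det(M)\geq(1-x^2)^{|E|}\qquad\text{and}\qquad M_{i,j}\leq x\ \text{ for all }i\neq j.$$
In particular, (\ref{main}) holds for all graphs when $x\geq 0$.
\end{theorem}

Because of the extra requirement, deleting an edge $e$ leaves an entry at most $x$ at $e$, while contracting $e$ gives the entry $1$ there. Some convex combination therefore has exactly $x$ at $e$, and we show that forming it loses at most a factor $1-x^2$ in the determinant. A change of signs then gives the bipartite statement, which contains Theorems 1.4 and 1.5 of \cite{Sz}.

\begin{theorem}\label{thm2} Inequality (\ref{main}) holds for all $x\in(-1,1)$ if $G$ is bipartite, and in particular if $G$ is a Sidorenko graph.
\end{theorem}

As noted in \cite{Sz}, these results can be read in terms of the differential entropy $\mathbb{D}$. A Gaussian vector in $\mathbb{R}^k$ with covariance matrix $M$ has entropy $\frac{k}{2}\ln(2\pi\mathrm{e})+\frac12\ln\det(M)$, and substituting this formula gives the following.

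\begin{observation} Let $G$ and $x$ be as in theorem \ref{thm1} or theorem \ref{thm2}, and let $\{X_v\}_{v\in V}$ be Gaussian with covariance matrix $\Sigma(G,x)$. Then
$$\mathbb{D}(\{X_v\}_{v\in V})\geq\sum_{(i,j)\in E}\mathbb{D}(X_i,X_j)-\sum_{v\in V}(\deg(v)-1)\mathbb{D}(X_v),$$
the difference of the two sides being $\frac12\ln\bigl(\tau(G,x)/(1-x^2)^{|E|}\bigr)$.
\end{observation}

\section{A concavity property of Gram matrices}

The material of this section is classical. It goes back to the determinant inequalities of Bergstr\"om and Ky Fan \cite{Fan}, and the variational argument is the standard one (see \cite[Chapter 2]{BB}). We give it in full, in a form that allows singular matrices.

Let $n\geq 2$ and let $M$ be a positive semidefinite $n\times n$ matrix, written as the Gram matrix of vectors $v_1,\dots,v_n$. Let $h_k(M)$ be the squared distance of $v_k$ from the span of $v_1,\dots,v_{k-1}$. Since $y^TMy=\|\sum_i y_iv_i\|^2$, we have
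\begin{equation}\label{min}
h_k(M)=\min\{y^TMy~:~y\in\mathbb{R}^n,\ y_k=1,\ y_j=0\text{ for }j>k\}.
\end{equation}
Gram--Schmidt orthogonalization gives the ``base times height'' formula
\begin{equation}\label{heights}
\det(M)=h_1(M)h_2(M)\cdots h_n(M).
\end{equation}
Omit the first two factors and put $q(M):=h_3(M)\cdots h_n(M)$, with $q(M)=1$ if $n=2$. When $v_1$ and $v_2$ are unit vectors, the omitted factors are $1$ and $1-M_{1,2}^2$, so
\begin{equation}\label{split}
\det(M)=(1-M_{1,2}^2)\,q(M).
\end{equation}

\begin{lemma}\label{conc} Let $A$ and $B$ be positive semidefinite $n\times n$ matrices with $q(A)\geq c$ and $q(B)\geq c$, where $c>0$. Then $q((1-\lambda)A+\lambda B)\geq c$ for all $\lambda\in[0,1]$.
\end{lemma}

\begin{proof} By (\ref{min}), $h_k$ is a minimum of linear functions of the matrix, so it is concave. Together with the arithmetic-geometric mean inequality, this gives for $3\leq k\leq n$
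$$h_k((1-\lambda)A+\lambda B)\geq(1-\lambda)h_k(A)+\lambda h_k(B)\geq h_k(A)^{1-\lambda}h_k(B)^{\lambda}.$$
Multiplying over $k$ yields $q((1-\lambda)A+\lambda B)\geq q(A)^{1-\lambda}q(B)^\lambda\geq c$.
\end{proof}

\section{Convex combinations and the proof of theorem \ref{thm1}}\label{pf}

Fix $x\in[0,1)$. Borrowing a word from \cite[Section 4]{Sz}, call a matrix with the properties in theorem \ref{thm1} a {\bf witness} for $G$. We use induction on $m=|E|$. If $m=0$, the identity matrix is a witness.

Let $m\geq 1$. Take any edge $e$ and number the vertices $1,\dots,n$ so that $e=(1,2)$. Let $G-e$ be $G$ with the edge $e$ removed. Let $G/e$ be the simple graph on $\{2,\dots,n\}$ obtained from $G-e$ by merging vertex $1$ into vertex $2$, keeping one copy of any doubled edge. Both graphs have at most $m-1$ edges. By induction there are witnesses $A$ for $G-e$ and $C$ for $G/e$, and both have determinant at least
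$$c:=(1-x^2)^{m-1}.$$
Write $C$ as the Gram matrix of unit vectors $b_2,\dots,b_n$, put $b_1:=b_2$, and let $B$ be the Gram matrix of $b_1,\dots,b_n$. Since
\begin{equation}\label{between}
A_{1,2}\leq x<1=B_{1,2},
\end{equation}
there is a $\lambda\in[0,1)$ for which
$$M:=(1-\lambda)A+\lambda B$$
satisfies $M_{1,2}=x$. We check that $M$ is a witness for $G$.

{\bf The entries.} The matrices $A$ and $B$ have unit diagonal, $A$ is positive definite, $B$ is positive semidefinite and $\lambda<1$. Hence $M$ is positive definite with unit diagonal. Now let $i\neq j$ and $\{i,j\}\neq\{1,2\}$. These two vertices stay distinct in $G/e$, and if they are adjacent in $G$ then they stay adjacent in both $G-e$ and $G/e$. So $A_{i,j}$ and $B_{i,j}$ are at most $x$, and both equal $x$ if $(i,j)\in E$. The same then holds for $M_{i,j}$.

{\bf The determinant.} By (\ref{split}) we have $q(A)\geq\det(A)\geq c$. For $k\geq 3$, the vectors $b_1,\dots,b_{k-1}$ and $b_2,\dots,b_{k-1}$ have the same span. As $\|b_2\|=1$, formula (\ref{heights}) for $C$ therefore gives $q(B)=\det(C)\geq c$. By (\ref{split}) and lemma \ref{conc},
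$$\det(M)=(1-x^2)\,q(M)\geq(1-x^2)\,c=(1-x^2)^m.$$
This completes the induction. \qed

\section{Sign changes and the proof of theorem \ref{thm2}}

This reduction is the one used in \cite{Sz} and \cite{CS}. Let $G$ be bipartite. Theorem \ref{thm1} covers $x\geq 0$, so let $x<0$ and take a witness $M\in\Psi(G,|x|)$. Let $D$ be the diagonal matrix with $1$ on one color class and $-1$ on the other. Then $DMD\in\Psi(G,x)$ and $\det(DMD)=\det(M)\geq(1-x^2)^{|E|}$.

Finally, a Sidorenko graph satisfies $t(G,K_2)\geq 2^{-|E|}>0$. It thus has a homomorphism to $K_2$, so it is bipartite. \qed

\section{The mixing algorithm}

The proofs are now complete, and this section only illustrates the construction. Section \ref{pf} describes a finite recursion that starts from identity matrices and uses the weight $\lambda=(x-A_{1,2})/(1-A_{1,2})$. The matrix $B$ is $C$ with one row and column repeated, so only rational operations are needed.

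For a forest, every step has $A_{1,2}=0$ and $\lambda=x$. The output has entries $x^{{\rm dist}(i,j)}$, with zeros between components. For the four cycle, $A$ comes from a path and $C$ from a triangle. Then $A_{1,2}=x^3$, and both non-edges receive the entry $x^2(2+x)/(1+x+x^2)$. At $x=1/2$ this entry is $5/14$, and the determinant is $13365/38416\approx 0.348$, against the bound $(3/4)^4\approx 0.316$.

\begin{remark} The maximizer $\Sigma(G-e,x)$ cannot take the place of $A$, because it may violate (\ref{between}). Let $x=1/2$ and $G-e=K_{2,5}$, where $e$ joins the two vertices of the small class. Given the entry $z\in(-1/2,1)$ at $e$, Hadamard's inequality for the Schur complement shows that the largest determinant is $(1-z^2)\bigl(1-\frac{1}{2+2z}\bigr)^5$. The logarithm of this function is concave and has derivative $1/3$ at $z=1/2$, so the maximizer has $z>x$. This is why the induction carries its own matrices.
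\end{remark}

\end{document}
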